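\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\pD}{{}^{p}{\bf D}}
\newcommand{\tl}[1]{\widetilde{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\renewcommand{\Re}{{\rm Re}\,}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}

\title{On Barth--Larsen theorems for subvarieties of algebraic tori and semi-abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Barth--Larsen theorem for the homotopy groups of local complete intersections in an arbitrary complex semi-abelian variety, in particular in an algebraic torus. The classical range is corrected by two explicit invariants, neither of which can be omitted. The proof uses the vanishing cycles of general invariant one-forms.
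\end{abstract}

\section{Introduction}\label{sec:1}

A subvariety of small codimension tends to share its low-dimensional topology with the ambient space, even when it is not a complete intersection. For a smooth $d$-dimensional subvariety $V \subset \PP^n$, the theorem of Barth and Larsen states that
\begin{equation}\label{BL}
\pi_q(\PP^n,V)=0 \qquad (q \leq 2d-n+1).
\end{equation}
Fulton--Lazarsfeld \cite{F-L} proved the same for local complete intersections. Sommese \cite{Sommese} obtained an analogue for smooth subvarieties of abelian varieties, in which the range drops by $k$ if the normal bundle is only $k$-ample. Debarre \cite{Debarre} proved a connectedness theorem for abelian varieties and applied it to fundamental groups of singular subvarieties, leaving their higher homotopy groups open.

For the algebraic torus $(\CC^*)^n$, the Lefschetz theorems known to us concern hypersurfaces and non-degenerate complete intersections (see \cite{D-K}). Two difficulties appear here. A torus has many subgroups, and its subvarieties may degenerate at infinity. Indeed, the literal analogue of \eqref{BL} fails already for smooth surfaces in $(\CC^*)^3$ with finite stabilizer.

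In this paper we treat all semi-abelian varieties $G$ at once. Given $V \subset G$ and a toric compactification $\ol{G}$, we define in Section \ref{sec:2} two integers. The first, $b \geq -1$, is the dimension of the locus where $\ol{V}$ is not transverse to the boundary of $\ol{G}$. The second, $\delta \geq 0$, measures the zero sets on $\ol{V}$ of \emph{general} invariant one-forms of the quotient groups of $G$.

\begin{theorem}\label{MAIN}
Let $G$ be a complex semi-abelian variety of dimension $n$, and let $V \subset G$ be a non-empty closed local complete intersection of pure dimension $d<n$. Set
\begin{equation}\label{rho}
\rho = 2d-n-\max\{\delta,\ b+1\}.
\end{equation}
If $\rho \geq 0$, then $V$ is connected and
\begin{equation}
\pi_q(G,V)=0 \qquad (q \leq \rho+1).
\end{equation}
\end{theorem}

If $V$ is smooth, $b=-1$ and the normal bundle of $\ol{V}$ is $k$-ample, then $\delta \leq k$. Thus Theorem \ref{MAIN} contains the result of Sommese quoted above and extends it to non-compact groups. For a simple abelian variety we have $\delta=0$ and $b=-1$, whatever the singularities of the local complete intersection $V$. For tori we deduce a Barth--Larsen theorem in toric varieties and a criterion for factoriality (Corollaries \ref{TORIC} and \ref{UFD}).

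Neither term in \eqref{rho} can be omitted (Remark \ref{SHARP}). One question remains. For smooth transverse subvarieties of codimension $c$ with geometrically non-degenerate strata we prove only $\delta \leq \max\{0,c-2\}$. We do not know whether the full range $2d-n+1$ holds for all of them when $c \geq 3$.

As in \cite{F-L}, \cite{Sommese} and \cite{Debarre}, we compare $V \times V$ with its diagonal, which is a fiber of the difference map $V \times V \to G$. In Section \ref{sec:3} we show that the failure of a complex on $G$ to be locally constant is detected by general invariant one-forms of quotients of $G$. This is a version, for arbitrary coefficients, of a principle from generic vanishing theory (see \cite{F-K}, \cite{K-W}, \cite{Weissauer}). In Section \ref{sec:4} we apply it to the difference map and obtain a vanishing theorem for local systems of possibly infinite rank. Such local systems detect homotopy groups, as we explain in Section \ref{sec:5}.

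\section{Preliminary results}\label{sec:2}

We work with bounded complexes of sheaves of abelian groups which are weakly constructible. This means that their cohomology sheaves are locally constant along a complex stratification, with no finiteness condition on the stalks. On algebraic varieties the stratifications are algebraic. We write $F \in \pD^{\geq r}$ if $i_S^!F$ lies in degrees $\geq r-\dim S$ for every stratum $S$. For a holomorphic function $f$ we set
\begin{equation}
\Phi_f(F)=R\Gamma_{\{\Re f \geq 0\}}(F)|_{f^{-1}(0)}.
\end{equation}
We use the following standard facts. For (P1) and (P2) see \cite[Section 10.3]{K-S} and \cite[Chapter 6]{Schurmann}, for (P3) see \cite{H-L}, and for (P4) see \cite[Sections 5.4, 6.6 and 8.5]{K-S}.

\begin{enumerate}
\item[(P1)] The functors $Rj_*$ for an open embedding and $i^!$ for a closed embedding preserve $\pD^{\geq r}$. If $F \in \pD^{\geq r}$ has support of dimension $\leq s$, then $F$ lies in degrees $\geq r-s$.
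\item[(P2)] The functor $\Phi_f$ is exact for the perverse $t$-structure and commutes with proper direct images. Restriction to $f^{-1}(0)$ sends $\pD^{\geq r}$ to $\pD^{\geq r-1}$.
\item[(P3)] Every local system on a local complete intersection of pure dimension $m$ belongs to $\pD^{\geq m}$.
\item[(P4)] On a manifold, the microsupport ${\rm SS}(F)$ is a union of conormal varieties. It lies in the zero section if and only if the cohomology sheaves of $F$ are locally constant. If near a covector $p$ it coincides with the conormal bundle of a submanifold $Z$, then $F$ is microlocally isomorphic near $p$ to a non-zero constant complex $M_Z$ on $Z$.
\end{enumerate}

Let $G$ be an extension of an abelian variety by a torus $T$. We write its group law multiplicatively. Let $\g$ be its Lie algebra, so that $\g^*$ is the space of invariant one-forms and $T^*G=G \times \g^*$. By a subgroup we always mean a connected algebraic subgroup. There are only countably many of them. For a subgroup $H$ with Lie algebra $\h$, the annihilator $\h^{\perp} \subset \g^*$ is the space of invariant one-forms on $G/H$.

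Fix a complete fan $\Sigma$ for $T$, not necessarily smooth, and set $\ol{G}=G \times^T X_{\Sigma}$. The $G$-orbits of $\ol{G}$ are $O_{\sigma} \simeq G/T_{\sigma}$ $(\sigma \in \Sigma)$, where $\dim T_{\sigma}=\dim \sigma$. Near a point of $O_{\sigma}$, the space $\ol{G}$ is the product of an open subset of $O_{\sigma}$ and a germ $N_{\sigma}$ of a toric variety. Let $V$ be as in Theorem \ref{MAIN}, let $\ol{V}$ be its closure in $\ol{G}$, and set $c=n-d$ and $V_{\sigma}=\ol{V} \cap O_{\sigma}$.

\begin{definition}\label{DEFB}
We say that $\ol{V}$ is transverse at $y \in V_{\sigma}$ if near $y$ it is defined by $c$ holomorphic functions $f_1,\ldots,f_c$ whose restrictions to $O_{\sigma}$ have independent differentials. Let $B$ be the Zariski closure of the set of points of $\ol{V} \setminus V$ at which $\ol{V}$ is not transverse. We set $b=\dim B$, and $b=-1$ if $B$ is empty.
\end{definition}

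Fix an algebraic stratification of $V$ satisfying Verdier's condition (w) (see \cite{Verdier}). For smooth $V$ we take the trivial one. Let $\Lambda_V \subset \ol{G} \times \g^*$ be the closure of the union of the conormal bundles of the strata. It has pure dimension $n$. For $\omega \in \g^*$ we set
\begin{equation}
Z(\omega)=\{ y \in \ol{V} \ | \ (y,\omega) \in \Lambda_V \}.
\end{equation}
At a transverse point $y$, the functionals $\xi \mapsto (\xi f_i)(y)$ on $\g$ are independent and vary continuously. Hence such a point lies in $Z(\omega)$ exactly when $\omega$ is in their span.

\begin{definition}\label{DEFD}
For a subgroup $H \neq G$ and $\sigma \in \Sigma$, let $z_{\sigma}(H)$ be the dimension of $Z(\omega) \cap O_{\sigma}$ for general $\omega \in \h^{\perp}$, or $-\infty$ if this set is empty. We define $\delta$ to be the least integer $\geq 0$ such that
\begin{equation}\label{delta}
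2z_{\sigma}(H)+\dim \sigma \leq \dim H+\delta
\end{equation}
for all such $H$ and $\sigma$.
\end{definition}

If $G$ is a simple abelian variety, only $H=\{1\}$ and $\sigma=\{0\}$ occur. Since $\dim \Lambda_V=n$, we then have $\delta=0$.

\section{A criterion for local constancy}\label{sec:3}

For abelian varieties the following lemma is due to Weissauer \cite{Weissauer}.

\begin{lemma}\label{GAUSS}
Let $Z \subset G$ be a closed irreducible subvariety. Then there is a subgroup $H$ stabilizing $Z$ such that the projection $\gamma: T^*_{Z_{\rm reg}}G \to \g^*$ maps dominantly to $\h^{\perp}$.
\end{lemma}

\begin{proof}
Let $C$ be the closure of the image of $\gamma$. It is an irreducible cone. Take a general $\omega \in C$ and a component $R \subset G$ of $\gamma^{-1}(\omega)$. The conormal bundle is Lagrangian, so by generic smoothness the tangent space of $R$ at each point is $(T_{\omega}C)^{\perp} \subset \g$.

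Let $H_{\omega}$ be the subgroup generated by $RR^{-1}$. It is the image of a product of copies of $R$ and $R^{-1}$ under multiplication. The forms in $T_{\omega}C$ vanish on $R$, hence also on $H_{\omega}$. As $\dim H_{\omega} \geq \dim R$, the Lie algebra of $H_{\omega}$ equals $(T_{\omega}C)^{\perp}$. By countability, $H_{\omega}=H$ does not depend on the general point $\omega$. So the cone $C$ has the constant tangent space $\h^{\perp}$, and $C=\h^{\perp}$. Finally $\h$ is tangent to $Z$ at every smooth point, so $H$ stabilizes $Z$.
\end{proof}

For $\omega \in \g^*$ and $a \in G$ we write $\Phi_{\omega}(F)_a=\Phi_{\ell}(F)_a$, where $\ell$ is the local primitive of $\omega$ with $\ell(a)=0$. Let $p:\tl{G} \simeq \CC^n \to G$ be the universal covering.

\begin{proposition}\label{CONST}
Let $F$ be a weakly constructible complex on $G$ and $r \in \ZZ$. Assume that for every subgroup $H \neq G$, general $\omega \in \h^{\perp}$ and every $a \in G$ we have
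\begin{equation}\label{hyp}
H^i \Phi_{\omega}(F)_a=0 \qquad (i<r-\dim H).
\end{equation}
Then ${}^pH^j(F)$ has locally constant cohomology sheaves for $j<r$. Moreover the restriction map
\begin{equation}\label{restr}
H^i(\tl{G};p^{-1}F) \longrightarrow H^i(F_1)
\end{equation}
to the stalk at the origin is bijective for $i<r-n$ and injective for $i=r-n$.
\end{proposition}

\begin{proof}
Suppose that the first assertion fails for $P={}^pH^j(F)$ with $j<r$. By (P4), ${\rm SS}(P)$ contains the conormal variety of some $Z \neq G$. Let $H$ and $\gamma$ be given by Lemma \ref{GAUSS}, and set $h=\dim H$. Note that $H \neq G$. Choose a general point $(a,\omega)$ of this conormal variety. Then \eqref{hyp} holds for $\omega$, the map $\gamma$ is a submersion to $\h^{\perp}$ at $(a,\omega)$, and no other component of ${\rm SS}(F) \cup {\rm SS}(P)$ passes through this point.

Let $\ell$ be the local primitive of $\omega$ vanishing at $a$. The critical scheme of $\ell|_Z$ is the fiber $\gamma^{-1}(\omega)$. Near $a$ it is smooth of dimension $h$, so it is the coset $aH$. Thus $\ell|_Z$ is a Morse--Bott function along $aH$, and $\Phi_{\ell}(F)$ is supported on $aH$ near $a$. By (P4), for $x \in aH$ near $a$ we have
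\begin{equation}
\Phi_{\ell}(P)_x \simeq \Phi_{\ell}(M_Z)_x \simeq M[h-\dim Z] \neq 0.
\end{equation}
Choose such an $x$ near which the cohomology sheaves of $\Phi_{\ell}(F)$ are locally constant on $aH$. By (P2), near $x$ we have
\begin{equation}
\Phi_{\ell}(P) \simeq {}^pH^j\Phi_{\ell}(F) \simeq \big(H^{j-h}\Phi_{\ell}(F)\big)[h].
\end{equation}
Hence $H^{j-h}\Phi_{\omega}(F)_x \neq 0$, contrary to \eqref{hyp}.

For the second assertion, complete the restriction map to a distinguished triangle
\begin{equation}\label{triC}
C(F) \longrightarrow R\Gamma(\tl{G};p^{-1}F) \longrightarrow F_1 \overset{+1}{\longrightarrow}.
\end{equation}
We must show that $C(F)$ lies in degrees $>r-n$. Since $\tl{G}$ is contractible, $C(\cdot)$ vanishes on complexes with locally constant cohomology. By the first assertion we may therefore replace $F$ by its perverse truncation and assume $F \in \pD^{\geq r}$.

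By (P1), $F$ then lies in degrees $\geq r-n$, and $\mathcal{F}=H^{r-n}(p^{-1}F)$ has no non-zero section supported on a proper analytic subset. The sheaf $\mathcal{F}$ is locally constant on the complement of such a subset, and this complement is connected. A global section of $\mathcal{F}$ with zero germ at the origin thus vanishes on that complement, and so it is zero. This proves the injectivity of \eqref{restr} for $i=r-n$. In lower degrees both sides vanish.
\end{proof}

\section{A vanishing theorem for the difference map}\label{sec:4}

Consider the variety
\begin{equation}
\ol{Y}=\{ (a,y) \in G \times \ol{V} \ | \ ay \in \ol{V} \}
\end{equation}
and its projection $g:\ol{Y} \to G$. This map is proper, and $g^{-1}(1)=\ol{V}$. Let $j:Y \hookrightarrow \ol{Y}$ be the open subset where $y \in V$. The map $(a,y) \mapsto (ay,y)$ identifies $Y$ with $V \times V$, and $g|_Y$ with the difference map $(x,y) \mapsto xy^{-1}$. Throughout this section $\LL$ is an arbitrary local system of abelian groups on $Y$.

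\begin{lemma}\label{FLOW}
Let $\omega \in \g^*$ and $(a_0,y_0) \in \ol{Y}$, and let $\ell$ be the local primitive of $\omega$ with $\ell(a_0)=0$. If $y_0 \notin Z(\omega)$ or $a_0y_0 \notin Z(\omega)$, then the stalk of $\Phi_{\ell \circ g}(Rj_*\LL)$ at $(a_0,y_0)$ is zero.
\end{lemma}

\begin{proof}
Assume that $y_0 \notin Z(\omega)$, and fix an invariant Hermitian metric on $G$. The norm of the restriction of $\omega$ to a tangent space is the distance from $\omega$ to the conormal space. Hence there are a neighborhood $N$ of $y_0$ in $\ol{V}$ and $\varepsilon>0$ such that the restriction of $\omega$ to each stratum has norm $\geq \varepsilon$ on $N \cap V$.

So each point of $N \cap V$ carries a vector $v$ tangent to its stratum with $\Re \omega(v)=2$ and $\|v\| \leq 2/\varepsilon$. We extend these vectors locally to rugose stratified vector fields and patch them by a partition of unity. This gives a rugose stratified vector field $v$ on $N \cap V$ with
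\begin{equation}
\Re \omega(v) \geq 1, \qquad \|v\| \leq 3/\varepsilon.
\end{equation}
By \cite{Verdier} it has a continuous local flow. Write the trajectory of $y$ as $u_t(y)y$, where $u_t(y) \in G$ is at distance at most $3t/\varepsilon$ from $1$. The metric is complete, $V$ is closed in $G$, and $G$ acts continuously on $\ol{G}$. Therefore the flow exists for a uniform time for all $y \in V$ close to $y_0$.

Now consider the flow
\begin{equation}
(a,y) \longmapsto \big(a\,u_t(y)^{-1},\ u_t(y)y\big).
\end{equation}
It fixes $ay$, so it preserves $Y$. It decreases $\Re \ell(a)$ with speed at least $1$. For a small neighborhood $U$ of $(a_0,y_0)$ in $\ol{Y}$, set $U^-=U \cap Y \cap \{\Re \ell \circ g<0\}$. We can choose $\tau>0$ and then a smaller neighborhood $U_1$, on which $\Re \ell \circ g<\tau$, such that the trajectories starting in $U_1 \cap Y$ stay in $U$ up to time $\tau$. Then the inclusion
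\begin{equation}
(U_1 \cap Y,U_1^-) \hookrightarrow (U \cap Y,U^-)
\end{equation}
is homotopic, as a map of pairs, to a map with image in $U^-$. Hence $\varinjlim_U H^*(U \cap Y,U^-;\LL)=0$. This limit is the cohomology of the stalk in question.

If $a_0y_0 \notin Z(\omega)$, we keep $y$ fixed and move $ay$ backwards along such a vector field. The rest of the argument is the same.
\end{proof}

Set $\tl{Y}=Y \times_G \tl{G}$, and let $\Delta \simeq V$ be its fiber over the origin of $\tl{G}$.

\begin{theorem}\label{VAN}
For every local system $\LL$ on $V \times V$ we have
\begin{equation}
H^i(\tl{Y},\Delta;\LL)=0 \qquad (i \leq \rho).
\end{equation}
\end{theorem}

\begin{proof}
Set $P=Rj_*\LL$ and $F=Rg_*P$. By (P3) and (P1) we have $P \in \pD^{\geq 2d}$.

Let $H \neq G$ be a subgroup, $\omega \in \h^{\perp}$ a general form and $\ell$ a local primitive of it. By Lemma \ref{FLOW}, the complex $\Phi_{\ell \circ g}(P)$ is supported in
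\begin{equation}
\bigcup_{\sigma \in \Sigma} \{ (a,y) \ | \ y,\ ay \in Z(\omega) \cap O_{\sigma} \}.
\end{equation}
The set indexed by $\sigma$ is a $T_{\sigma}$-torsor over $(Z(\omega) \cap O_{\sigma})^2$. By \eqref{delta} its dimension is at most $\dim H+\delta$. It follows from (P2) and (P1) that $\Phi_{\ell \circ g}(P)$ lies in degrees $\geq 2d-\delta-\dim H$. Since $g$ is proper, so does $\Phi_{\ell}(F)$. Thus Proposition \ref{CONST} applies with $r=2d-\delta$. In the notation of \eqref{triC} it gives
\begin{equation}\label{first}
H^iC(F)=0 \qquad (i \leq 2d-n-\delta).
\end{equation}

We have $R\Gamma(\tl{G};p^{-1}F) \simeq R\Gamma(\tl{Y};\LL)$ and $F_1 \simeq R\Gamma(\ol{V};P|_{\ol{V}})$. It remains to compare the latter with $R\Gamma(\Delta;\LL)$. Let $j':V \hookrightarrow \ol{V}$ be the inclusion, and define $K$ by the distinguished triangle
\begin{equation}
K \longrightarrow P|_{\ol{V}} \longrightarrow Rj'_*(\LL|_{\Delta}) \overset{+1}{\longrightarrow}.
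\end{equation}
The fiber $\ol{V}$ is defined in $\ol{Y}$ locally by $n$ equations, so $P|_{\ol{V}} \in \pD^{\geq 2d-n}$ by (P2). The third term is in $\pD^{\geq d}$ by (P3) and (P1). Hence $K \in \pD^{\geq 2d-n}$.

We claim that $K$ is supported on $B$. It clearly vanishes on $V$. Let $y_0 \in V_{\sigma}$ be a transverse boundary point, with local equations $f_1,\ldots,f_c$, and set $k=\dim \sigma$. Near $(1,y_0)$ the variety $\ol{Y}$ is defined in $G \times \ol{G}$ by the $2c$ functions $f_i(y)$ and $f_i(ay)$. Their restrictions to $G \times O_{\sigma}$ have independent differentials, because $(a,y) \mapsto (ay,y)$ is a submersion from $G \times O_{\sigma}$ to $O_{\sigma}^2$. By the implicit function theorem, the pair $(\ol{Y},\ol{V})$ is locally isomorphic to $N_{\sigma} \times (\CC^{2d-k},\CC^{d-k})$, and $Y$ corresponds to the part over the open orbit of $N_{\sigma}$. So small neighborhoods of $(1,y_0)$ meet $Y$ and $\Delta$ in homotopy equivalent sets. This proves the claim.

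By (P1) we now obtain
\begin{equation}\label{second}
H^i(\ol{V};K)=0 \qquad (i \leq 2d-n-b-1).
\end{equation}
The assertion follows from \eqref{first}, \eqref{second} and the distinguished triangle
\[
C(F) \longrightarrow R\Gamma(\tl{Y},\Delta;\LL) \longrightarrow R\Gamma(\ol{V};K) \overset{+1}{\longrightarrow}. \qedhere
\]
\end{proof}

\section{The Barth--Larsen theorem and its applications}\label{sec:5}

\begin{proof}[Proof of Theorem \ref{MAIN}]
Set $\Pi=\pi_1(G)$ and $\tl{V}=p^{-1}(V)$. As $\tl{G}$ is contractible, we have to show that $\tl{V}$ is $\rho$-connected. Note that $\tl{Y}=(\tl{V} \times \tl{V})/\Pi$ for the diagonal action, and that the inverse image of $\Delta$ is the diagonal $\tl{\Delta}$ of $\tl{V} \times \tl{V}$.

By Theorem \ref{VAN} with $i=0$ and $\LL=\ZZ$, every component of $\tl{Y}$ meets $\Delta$. So every component of $\tl{V} \times \tl{V}$ meets $\tl{\Delta}$, and $\tl{V}$ is connected.

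Assume that $\rho \geq 1$ and set $\Gamma=\pi_1(V)$. Let $\LL$ be the local system on $V \times V$ given by the two-sided action of $\Gamma \times \Gamma$ on the group ring $\ZZ[\Gamma]$. The element $1 \in \ZZ[\Gamma]$ is fixed by the diagonal subgroup, so it defines a section of $\LL$ on $\Delta$. Since $H^1(\tl{Y},\Delta;\LL)=0$, this section extends to $\tl{Y}$. Thus $1$ is fixed by $\pi_1(\tl{Y})$, which contains $\pi_1(\tl{V}) \times \{1\}$. Hence $\tl{V}$ is simply connected.

Finally let $2 \leq q \leq \rho$ and assume that $\tl{V}$ is $(q-1)$-connected. By the K\"unneth formula, the pair $(\tl{V} \times \tl{V},\tl{\Delta})$ has no homology below degree $q$, and
\begin{equation}
M:=H_q(\tl{V} \times \tl{V},\tl{\Delta};\ZZ) \simeq H_q(\tl{V};\ZZ).
\end{equation}
The $\Pi$-module $M$ defines a local system on $\tl{Y}$. It is pulled back from $V \times V$, because the first projection induces an isomorphism $\pi_1(\tl{Y}) \simeq \pi_1(V)=\Pi$. The universal coefficient spectral sequence and Theorem \ref{VAN} give
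\begin{equation}
{\rm Hom}_{\Pi}(M,M) \simeq H^q(\tl{Y},\Delta;M)=0.
\end{equation}
So $M=0$, and $\tl{V}$ is $q$-connected by the Hurewicz theorem.
\end{proof}

From now on, until Remark \ref{SHARP}, we assume that $V$ is smooth and $b=-1$. Then each non-empty $V_{\sigma} \subset G/T_{\sigma}$ is smooth of codimension $c$, and its closure in $\ol{O_{\sigma}}$ is everywhere transverse. The normal bundle of $\ol{V}$ is a quotient of the trivial bundle with fiber $\g$. It is $k$-ample in the sense of \cite{Sommese} if and only if $\dim Z(\omega) \leq k$ for all $\omega \neq 0$.

As in \cite{Debarre}, we call an irreducible subvariety $S \subset G$ geometrically non-degenerate if, for every subgroup $H$, its image in $G/H$ has dimension $\min\{\dim S,\dim G/H\}$. The proof of (ii) below adapts Debarre's version of Zak's theorem on tangencies.

\begin{proposition}\label{BOUND}
\begin{enumerate}
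\item[\rm (i)] If the normal bundle of $\ol{V}$ is $k$-ample, then $\delta \leq k$.
\item[\rm (ii)] If every component of every $V_{\sigma}$ is geometrically non-degenerate in $G/T_{\sigma}$, then $\delta \leq \max\{0,c-2\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $z=z_{\sigma}(H) \geq 0$. Then the general form in $\h^{\perp}$ vanishes on $T_{\sigma}$, so $T_{\sigma} \subset H$. Set $e=\dim H/T_{\sigma}$. We have to bound $2z-e$. The conormal bundle of $V_{\sigma}$ in $G/T_{\sigma}$ has dimension $\dim \h^{\perp}+e$. Hence $z \leq e$, and equality implies that a component of $V_{\sigma}$ is stable under $H$. In particular $2z-e \leq z$, which proves (i).

In case (ii), the equality $z=e$ forces $e=0$. Otherwise $2z-e \leq z-1$. So it suffices to prove $z \leq c-1$. Replacing $V \subset G$ by a component of $V_{\sigma} \subset G/T_{\sigma}$, we must show that $\dim W \leq c-1$ for every irreducible $W \subset V \cap Z(\omega)$ with $\omega \neq 0$.

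Let $U$ be the closure of $VW^{-1}$. We first show that $U \neq G$. Otherwise, by the compactness of $\ol{W}$, every $a \in G$ sends some point of $\ol{W}$ into $\ol{V}$. Take $\xi \in \g$ with $\omega(\xi) \neq 0$, and points $y_m \in \ol{W}$ with $\exp(\xi/m)y_m \in \ol{V}$. At a limit point $y \in Z(\omega)$ of this sequence, the local equations of $\ol{V}$ satisfy $(\xi f_i)(y)=0$. This gives $\omega(\xi)=0$, a contradiction.

Apply Lemma \ref{GAUSS} to $U$, and denote by a prime the images modulo the resulting subgroup $H_1$. A general invariant form on $G'$ is conormal to $U'$ at a general point $u$. It is then conormal to $V'$ at every smooth point $x$ with $u \in xW'^{-1}$. But a general invariant form has only finitely many zeros on $V'_{\rm reg}$. Hence the difference map $V' \times W' \to U'$ is generically finite. Since $U' \neq G'$, non-degeneracy gives $\dim V'=d$. Therefore
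\[
n>\dim U=d+\dim W'+\dim H_1 \geq d+\dim W. \qedhere
\]
\end{proof}

\begin{corollary}\label{TORIC}
Assume that $\Sigma$ is smooth, and let $\ol{G}^{\circ}$ be the union of the orbits which meet $\ol{V}$. Then
\begin{equation}
H^q(\ol{G}^{\circ},\ol{V};\ZZ)=0 \qquad (q \leq 2d-n-\delta+1).
\end{equation}
In particular, this holds for $q \leq 2d-n+1$ for any submanifold of a smooth complete toric variety which is transverse to the orbits and has ample normal bundle.
\end{corollary}

\begin{proof}
By transversality $\ol{G}^{\circ}$ is open. Filtering it by orbits and using the Thom isomorphism, we see that it suffices to prove $H^{q-2k}(O_{\sigma},V_{\sigma};\ZZ)=0$ for $q \leq \rho+1$, where $k=\dim \sigma$ and $V_{\sigma} \neq \emptyset$. The inequalities \eqref{delta} for $V_{\sigma} \subset G/T_{\sigma}$ are among those for $V \subset G$. So the pair $(O_{\sigma},V_{\sigma})$ has no cohomology in degrees $\leq \rho-k+1$. Indeed, this follows from Theorem \ref{MAIN} if $\rho-k \geq 0$, and from $V_{\sigma} \neq \emptyset$ otherwise. The last assertion follows from Proposition \ref{BOUND} (i).
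\end{proof}

\begin{corollary}\label{UFD}
Assume that $G=(\CC^*)^n$ and $2d-n-\delta \geq 2$. Then $\pi_1(V) \simeq \ZZ^n$ and the coordinate ring of $V$ is factorial.
\end{corollary}

\begin{proof}
By Theorem \ref{MAIN} we have $\pi_1(V) \simeq \ZZ^n$ and $H^i(V;\ZZ) \simeq H^i(G;\ZZ)$ for $i \leq 2$. The latter group is torsion free and of weight $2i$. Let $X$ be a smooth projective compactification of $V$. Comparing weights, we find that $H^1(X;\CC)=0$ and that $H^2(X;\ZZ) \to H^2(V;\ZZ)$ is zero. So a line bundle on $X$ is determined by its first Chern class, and this class is an integral combination of boundary divisors. Hence ${\rm Pic}(V)=0$.
\end{proof}

\begin{remark}\label{SHARP}
\rm
(i) Let $V'$ be a general hypersurface in $(\CC^*)^m$, $m \geq 2$, with $m$-dimensional Newton polytope, compactified by means of the dual fan. Set $V=V' \times (\CC^*)^e \subset (\CC^*)^{m+e}$ and use a product fan. Then $b=-1$ and the normal bundle is $e$-ample, so $\rho \geq m-2$. On the other hand, $\tl{V}$ is not $(m-1)$-connected. Otherwise the $(m-1)$-dimensional Stein manifold $\tl{V'}$ would be contractible, and we would have $H_m(V';\ZZ) \neq 0$. Thus $\delta=e$, and Theorem \ref{MAIN} is sharp for every value of $\delta$.

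(ii) Let $C \subset \PP^2$ be Zariski's sextic with six cusps on a conic, in general position with respect to the coordinate lines. Let $Q(x_1,x_2)$ be its affine equation, and set $V=\{x_3=Q(x_1,x_2)\} \subset (\CC^*)^3$. For the dual fan of the Newton polytope, $B$ consists of the six cusps, so $b=0$. Neither $V$ nor any of its boundary curves is stable under a subtorus acting non-trivially. The dimension count at the beginning of the proof of Proposition \ref{BOUND} then gives $\delta=0$. But $\pi_1(V)$ surjects onto $\pi_1(\PP^2 \setminus C) \simeq \ZZ/2 * \ZZ/3$. So $\pi_2(G,V) \neq 0$ although $2d-n+1=2$, and the term $b+1$ is needed even for smooth $V$.
\end{remark}

\end{document}
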